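\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\calx}{\mathcal X}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\ZZ}{\mathbb Z}

\title[Generic curves of given $p$-rank]
{Automorphisms of generic curves of given $p$-rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Glass and Pries proved that, in every characteristic $p>0$ and
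every genus $g\ge3$, the generic curve of each component of a $p$-rank
stratum of $\CM_g$ has trivial automorphism group. They also proved
that the corresponding group for the hyperelliptic locus is $\ZZ/2$.
We give short proofs of both theorems. For the first, we degenerate to
a curve with one node and move the node into general position. This
needs no induction and treats tame and wild automorphisms together.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A general
$k$-curve of genus $g\ge3$ has no automorphism besides the identity, and
a general hyperelliptic one has exactly two automorphisms (see
\cite{Popp} and \cite{Po}). Achter, Glass and Pries showed that these
groups can be attained with any prescribed $p$-rank.

\begin{corollary}[{\cite[Cor.\ 1.1]{AGP}}]\label{C1}
For all $g\ge3$ and $0\le f\le g$, the smooth projective $k$-curves of
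genus $g$ and $p$-rank $f$ include
\begin{enumerate}[(i)]
\item a curve whose automorphism group is trivial;
\item a hyperelliptic curve whose automorphism group is $\ZZ/2$.
\end{enumerate}
\end{corollary}

Their main theorems are stronger. Write $\CM_{g,f}$ and $\CH_{g,f}$ for
the loci of $p$-rank at most $f$ in the moduli spaces of curves and of
hyperelliptic curves. Then the automorphism group is trivial at
\emph{every} geometric generic point of $\CM_{g,f}$, and is $\ZZ/2$ at
\emph{every} geometric generic point of $\CH_{g,f}$. This paper gives
simpler proofs of these two statements (Theorems \ref{T1} and \ref{T2}),
for all $p$, all $g\ge3$ and all $f$.

The proof for $\CM_{g,f}$ in \cite{AGP} bounds the dimension of the locus
of curves with an automorphism of each prime order. It draws on
deformations of wild covers, formal patching, the $p$-rank strata of
Artin--Schreier and hyperelliptic curves, and the irreducibility of a
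Hurwitz space. A later proof \cite[\S5]{AP} goes through the
$\ell$-adic monodromy of the strata. We use none of these. The closure
of a component of $\CM_{g,f}$ contains a curve with one node, and the
node can be moved freely without leaving this closure. A node in
general position destroys all automorphisms except those of an elliptic
tail, and the Riemann--Hurwitz formula deals with these.

For $\CH_{g,f}$ we work with equations. When $p$ is odd, one count of
branch points leaves two families to exclude. One of them is the
hardest case in \cite{AGP}, where it requires the classification of
supersingular curves of genus two with extra automorphisms. Here it is
excluded by letting two pairs of branch points collide. When $p=2$, we
compare the coefficients of a generic Artin--Schreier equation. This
replaces the examples of \cite{Z} and the results of \cite{PZ} on
closures of strata.

\begin{remark}
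The closest earlier argument for $\CM_{g,f}$ is the sketch in
\cite[Rem.\ 3.9]{AGP}, which degenerates to reducible curves and applies
the theorem inductively to a component. The freedom to move a node
appears in the proof of \cite[Lemma 2.5]{FG} and in \cite[\S3.1]{AP}, as
does the one-node case of Lemma \ref{Ldim}. Our observation is that this
freedom removes the induction, its base cases, and the need to know
which boundary divisor is met. In the hyperelliptic case, the count of
branch points and the passage to a quotient curve are adapted from
\cite[Lemmas 3.2 and 3.5]{AGP}. The parameters in characteristic two are
those of \cite{PZ}, and related comparisons of coefficients occur in
\cite{Z} and \cite{YH}.
\end{remark}

\subsection{Notation and background}

We regard $\CH_g\subset\CM_g\subset\Mbar_g$ as stacks over $k$. The
boundary $\partial=\Mbar_g-\CM_g$ is a Cartier divisor \cite{DM}.
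Curves are defined over algebraically closed extensions of $k$, and
$\calc_\eta$ (resp.\ $\cald_\eta$) is the curve at a geometric point
$\eta$ of $\CM_g$ (resp.\ $\CH_g$). For a smooth curve $C$ of genus at
least two, let $m(C)$ be the dimension of the closure of its moduli
point. Equivalently, $m(C)$ is the least transcendence degree over $k$
of an algebraically closed field of definition of $C$.

The $p$-rank $f_C$ of a smooth curve $C$ is the $\mathbb F_p$-dimension
of the group of $p$-torsion points of $\Jac(C)$. If $C$ covers $Y$, then
$f_Y\le f_C$. We use the following known results.

\begin{enumerate}[(A)]
\item The $p$-rank of a stable curve is the sum of the $p$-ranks of the
components of its normalization, plus the first Betti number of its dual
graph \cite[Ex.\ 9.2.8]{BLR}. It is lower semicontinuous on $\Mbar_g$
\cite[\S2]{FG}.

\item Let $g\ge2$ and $0\le f\le g$. Then $\CM_{g,f}$ is pure of
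dimension $2g-3+f$ \cite[Thm.\ 2.3]{FG}. For odd $p$, the locus
$\CH_{g,f}$ is pure of dimension $g-1+f$ and contains a curve of
$p$-rank exactly $f$ \cite[\S2]{GP}.

\item For $g\ge2$, a complete subvariety of $\CM_g$ has dimension at
most $g-2$. This is due to Diaz \cite{Di} in characteristic zero and to
Looijenga \cite[p.\ 412]{Lo} in general. It is already an ingredient in
the proof of (B).

\item The automorphism scheme of a family of stable curves is finite and
unramified over the base \cite[Thm.\ 1.11]{DM}. Hence the order of the
automorphism group is upper semicontinuous. Over a discrete valuation
ring, automorphisms of the generic fiber extend to the family, and their
restriction to the special fiber is injective.
\end{enumerate}

From now on, $g\ge3$ and $0\le f\le g$.

\section{The case of $\CM_g$}

\subsection{A dimension count at the boundary}

\begin{lemma}\label{Ldim}
The locus in $\Mbar_g$ of curves with exactly $\delta$ nodes and
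$p$-rank at most $f$ has dimension at most $2g-3+f-\delta$.
\end{lemma}

\begin{proof}
Fix the dual graph, with $c$ vertices and Betti number $b=\delta-c+1$.
Fix also the genus $g_i$ and $p$-rank $f_i$ of each component of the
normalization. There are finitely many such choices. The $i$th
component, marked by its $n_i$ points above the nodes, has at most
$2g_i-3+f_i+n_i$ moduli. This is clear if $g_i=0$, follows from the
finiteness of the set of supersingular $j$-invariants if $g_i=1$, and
follows from (B) if $g_i\ge2$. We have $\sum g_i=g-b$ and
$\sum n_i=2\delta$, and $\sum f_i\le f-b$ by (A). So the total is at most
\[
2g+f-3(b+c)+2\delta=2g-3+f-\delta.\qedhere
\]
\end{proof}

\subsection{Moving the node}

\begin{lemma}\label{Lnode}
The closure $\overline\Gamma\subset\Mbar_g$ of any irreducible component
$\Gamma$ of $\CM_{g,f}$ contains a $k$-curve $X$ with one node such that
either
\begin{enumerate}[(i)]
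\item $\Aut(X)=\{1\}$; or
\item $X$ is the union of a smooth curve $X_1$ of genus $g-1$ and an
elliptic curve $X_2$, and $\Aut(X)$ acts trivially on $X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset\partial$ be the closed locus of $p$-rank at most $f$.
Since $\dim\Gamma=2g-3+f>g-2$, the intersection
$\overline\Gamma\cap\partial$ is nonempty by (C). Let $Z$ be one of its
components. Then $Z\subset W$ and $\dim Z=2g-4+f$. By Lemma \ref{Ldim},
$Z$ is a component of $W$, and its general member has exactly one node.
Choose such a member $X_0\in Z(k)$ lying on no other component of $W$.

Let $\widetilde X$ be the normalization of $X_0$. Let $X_1$ and $X_2$ be
its components containing the two points above the node, numbered so
that $g(X_1)\ge g(X_2)$; possibly $X_1=X_2$. Identifying two distinct
points $P\in X_1$ and $Q\in X_2$ gives a stable curve $X_{P,Q}$, which
has the same $p$-rank as $X_0$ by (A). These curves form an irreducible
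family in $W$ through $X_0$. Therefore they all lie in
$Z\subset\overline\Gamma$.

An automorphism of $X_{P,Q}$ is an automorphism of $\widetilde X$ that
preserves $\{P,Q\}$. Since $g\ge3$, we have $g(X_1)\ge2$, so $\Aut(X_1)$
is finite and we can choose $P$ with trivial stabilizer in it. If
$g(X_2)=1$, then $X_{P,Q}$ satisfies (ii). Otherwise $g(X_2)\ge2$ and
$\Aut(\widetilde X)$ is finite. Choose $Q$ outside the
$\Aut(\widetilde X)$-orbit of $P$, with trivial stabilizer in
$\Aut(X_2)$. Every automorphism of $X_{P,Q}$ then fixes both $P$ and
$Q$, and (i) holds.
\end{proof}

\subsection{The main result for $\CM_{g,f}$}

\begin{theorem}\label{T1}
Let $g\ge3$ and $0\le f\le g$. For every irreducible component $\Gamma$
of $\CM_{g,f}$, with geometric generic point $\eta$, the group
$\Aut(\calc_\eta)$ is trivial.
\end{theorem}

\begin{proof}
Assume that $C=\calc_\eta$ has an automorphism $\sigma$ of order
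$n\ge2$. Take $X$ as in Lemma \ref{Lnode}. As $X$ lies in
$\overline\Gamma$, there is a stable curve $\calx$ over a discrete
valuation ring whose generic and special fibers are $C$ and $X$, up to
extension of the ground fields. After enlarging the ring, $\sigma$ is
defined over its fraction field. By (D), $\sigma$ acts on $\calx$, and
acts non-trivially on $X$. So we are in case (ii) of the lemma.

Now $\Pic^0(\calx)$ is an abelian scheme with special fiber
$\Jac(X_1)\times\Jac(X_2)$. For a prime $\ell\ne p$, this gives a
$\sigma$-equivariant isomorphism of Tate modules
\[
T_\ell\Jac(C)\simeq T_\ell\Jac(X_1)\oplus T_\ell\Jac(X_2).
\]
The invariants on the left have rank $2h$, where $h$ is the genus of
$Y=C/\langle\sigma\rangle$. Since $\sigma$ is the identity on $X_1$, we
get $h\ge g-1$. The Riemann--Hurwitz formula gives
\[
2g-2\ \ge\ n(2h-2)\ \ge\ 4g-8\ \ge\ 2g-2.
\]
Equality holds throughout, so $g=3$, $h=2$, and $C\to Y$ is \'etale.

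A finite \'etale cover of $Y$ descends to any algebraically closed field
of definition of $Y$ \cite[Exp.\ X, Cor.\ 1.8]{SGA1}. Hence (B) gives
\[
3+f=m(C)\le m(Y)\le 1+f_Y\le 1+f,
\]
a contradiction.
\end{proof}

\section{The case of $\CH_g$}

Let $\eta$ be the geometric generic point of a component of $\CH_{g,f}$.
Let $D=\cald_\eta$, with ground field $K$ and hyperelliptic involution
$\iota$. The double cover $D\to\PP$ is canonical, so
$G=\Aut(D)/\langle\iota\rangle$ is a finite subgroup of $\PGL_2(K)$ that
preserves the branch locus $B$. We must show that $G=\{1\}$.

\subsection{When $p=2$}\label{Stwo}

Put $t_b=1/(x-b)$ for $b\in K$, and $t_\infty=x$. Modulo the functions
$w^2+w$ with $w\in K(x)$, every element of $K(x)$ has a unique
\emph{reduced form}, that is, a representative which is a linear
combination of odd positive powers of the $t_b$. To find it, expand in
partial fractions, drop the constant, and repeatedly replace $ct_b^{2j}$
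by $\sqrt c\,t_b^j$. It is unique because the poles of $w^2+w$ have even
order. Thus $D$ has an equation
\begin{equation}\label{EAS}
y^2+y=R(x)=\sum_{b\in B}\ \sum_{j=1,3,\dots,d_b}a_{b,j}\,t_b^j,
\qquad d_b\text{ odd},\quad a_{b,d_b}\ne0.
\end{equation}
By Artin--Schreier theory, $R\circ\tau$ has reduced form $R$ for every
$\tau\in G$. The Riemann--Hurwitz and Deuring--Shafarevich formulas show
that any curve \eqref{EAS} has genus $-1+\sum_b(d_b+1)/2$ and $2$-rank
$|B|-1$; see \cite[Lemma 2.6]{PZ}.

\begin{lemma}\label{Ltwo}
If $p=2$, then $G=\{1\}$.
\end{lemma}

\begin{proof}
Choose $x$ so that $\infty\in B$, and so that $0\in B$ if $|B|\ge2$. Let
$k_0$ be the field generated over $k$ by the finite points of $B$.
Varying the $a_{b,j}$ in \eqref{EAS} gives an irreducible family over
$k_0$, which maps to $\CH_{g,f}$ and has $\eta$ in its image. Since
$\eta$ is a generic point of $\CH_{g,f}$, the generic point of this
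family also maps to $\eta$. So we may assume that the $a_{b,j}$ are
algebraically independent over $k_0$. Let $\tau\in G$.

Suppose $|B|\ge3$. Then $\tau$ is defined over $k_0$, because it
permutes $B$. If $b\in B$ and $c=\tau(b)$, the leading terms of $R$ and
$R\circ\tau$ at $b$ show that $a_{b,d_b}/a_{c,d_c}\in k_0$. This forces
$c=b$. So $\tau$ fixes three points, and $\tau=1$.

Suppose $B=\{0,\infty\}$. Write $R=\sum a_jx^j$, with $j$ odd and
$-d_0\le j\le d_\infty$. Here $\tau(x)$ is $\lambda/x$ or $\lambda x$,
so $R\circ\tau$ is reduced and equals $R$. In the first case
$d_0=d_\infty=g\ge3$ and $a_{-3}/a_3=\lambda^3=(a_{-1}/a_1)^3$, contrary
to independence. In the second case $\lambda a_1=a_1$, so $\tau=1$.

Suppose $B=\{\infty\}$. Then $R=a_1x+a_3x^3+\dots+a_dx^d$ with
$d=2g+1\ge7$, and $\tau(x)=\lambda x+\mu$. The leading term gives
$\lambda^d=1$, so $\lambda\in k$. Let $L_j$ be the algebraic closure in
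$K$ of $k(\mu,\,a_i:i>j)$. The relation $a_j\in L_j$ holds for at most
one $j$; otherwise $k(\mu,a_1,a_3,\dots,a_d)$ would have transcendence
degree less than $g+1$.

The reduced form of $R\circ\tau-R$ is zero. The term $a_ix^i$ of $R$
contributes to it a polynomial of degree at most $i$, with coefficients
algebraic over $k(\mu,a_i)$, in which $x^i$ has coefficient
$(\lambda^i-1)a_i$. Hence $(\lambda^j-1)a_j\in L_j$ for all $j$. If
$\lambda\ne1$, then also $\lambda^{d-2}=\lambda^{-2}\ne1$, so
$a_1\in L_1$ and $a_{d-2}\in L_{d-2}$. This is impossible, so
$\lambda=1$. The coefficients of $x^5$ and $x$ now give
\[
\mu^2a_7\in L_7,\qquad \mu^2a_3+\sqrt{\mu a_3}\in L_3.
\]
If $\mu\ne0$, then $a_7\in L_7$ and $a_3\in L_3$, which is again
impossible. So $\tau=1$.
\end{proof}

\subsection{The main result for $\CH_{g,f}$}

\begin{theorem}\label{T2}
Let $g\ge3$ and $0\le f\le g$. For every irreducible component of
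$\CH_{g,f}$, with geometric generic point $\eta$, we have
$\Aut(\cald_\eta)=\langle\iota\rangle\simeq\ZZ/2$.
\end{theorem}

\begin{proof}
By Lemma \ref{Ltwo} we may take $p$ odd, so that $m(D)=g-1+f$ by (B).
Assume that $\tau\in G$ has prime order $\ell$. In a suitable
coordinate, $\tau(x)=\zeta x$ with $\zeta\in k$ if $\ell\ne p$, and
$\tau(x)=x+1$ if $\ell=p$. The set $B$ consists of $r\ge1$ orbits of
size $\ell$, together with fixed points lying in $\{0,\infty\}$. After a
scaling or a translation, respectively, one of the $r$ orbits contains
$1$. Then $B$, and hence $D$, is defined over the field generated over
$k$ by one point from each of the other $r-1$ orbits. So $m(D)\le r-1$,
and
\[
g+f\le r\le(2g+2)/\ell.
\]
Since $g\ge3$, this forces $\ell=2$, $\tau(x)=-x$, and $r\in\{g,g+1\}$.

Suppose $r=g$. Then $f=0$, and $D$ has the equation
\[
y^2=x\prod_{i=1}^{g}(x^2-a_i),\qquad a_1=1.
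\]
As $m(D)=g-1$, the elements $a_2,\dots,a_g$ are algebraically
independent over $k$. Specializing $a_2$ to $1$ gives an irreducible
stable curve with two nodes, at $x=\pm1$. Its $p$-rank is at least two
by (A). This contradicts semicontinuity, since $f=0$.

Suppose $r=g+1$. Then $D$ has the equation
$y^2=\prod_{i=1}^{g+1}(x^2-a_i)$ with $a_1=1$. By means of
$(u,v)=(x^2,xy)$, it covers the hyperelliptic curve
\[
Y:\quad v^2=u\prod_{i=1}^{g+1}(u-a_i),
\]
which has genus $h=\lceil g/2\rceil\ge2$ and $p$-rank at most $f$. By
(B), $m(Y)\le h-1+f$. So, in some coordinate on the $u$-line, the branch
points of $Y$ are rational over a field of transcendence degree at most
$h-1+f$. If $g$ is odd, the point $u=\infty$ is one of them. If $g$ is
even, adjoin its coordinate to the field. In both cases the resulting
field contains every $a_i$, since $a_i$ is a cross-ratio of the points
$u=0,\infty,a_1,a_i$. Therefore
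\[
m(D)\le\lfloor g/2\rfloor+f<g-1+f,
\]
a contradiction.
\end{proof}

The existence statement in the introduction follows from the two
theorems.

\begin{proof}[Proof of Corollary \ref{C1}]
There is a smooth hyperelliptic $k$-curve of genus $g$ and $p$-rank
exactly $f$. For odd $p$ this is part of (B). For $p=2$, take
\eqref{EAS} with $f$ simple poles and one further pole of order
$2(g-f)+1$. Let $\Gamma$ be a component of $\CM_{g,f}$ (resp.\
$\CH_{g,f}$) through this curve. By (A), the $p$-rank equals $f$ on a
nonempty open subset of $\Gamma$. By (D) and Theorem \ref{T1} (resp.\
Theorem \ref{T2}), the automorphism group has order one (resp.\ two) on
another. Any $k$-point of their intersection is a curve of the required
kind.
\end{proof}

\end{document}
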